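\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{annA}{Assumption $\mathcal{H}_1$}
\newtheorem*{annB}{Assumption $\mathcal{H}_2$}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\Err{\mathcal{E}}

\begin{document}
\title{Exact upper large deviations for Branching Processes\\
in Random Environment with arbitrary offspring tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n:n\geq0)$ be a branching process in an i.i.d.\ random environment. When
heavy offspring tails contribute to the event $\{Z_n>e^{\theta n}\}$, its
probability was known only on the logarithmic scale. We give its sharp
asymptotics in terms of the law of $Z_1$ and of the associated random walk. In the
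Cram\'er range of a non-lattice walk, the formula needs no regularity of the tail
of $Z_1$, not even subexponentiality, and it holds across the phase transitions.
Beyond this range, a polynomial order of decay is enough. When large families
prevail, we show that exactly one of them causes the deviation, and we identify
the conditioned process in total variation under a mild continuity condition. This
proves the trajectories with a jump predicted by Bansaye and B\"oinghoff. For
regularly varying tails the formulas are explicit. In the degenerate case where the
rate function does not locate the jump, Pareto tails make it occur at a uniformly
distributed time.
\end{abstract}

\section{Introduction}

Branching processes in random environment (BPRE) go back to \cite{SW,AK}. They are
Galton--Watson processes whose reproduction law is drawn afresh in each generation.
Such a population has two ways of becoming exceptionally large. It may meet a long
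run of favourable generations, or one individual may have exceptionally many
children.

The first mechanism is well understood. Kozlov \cite{Ko06,Ko10} computed exact
asymptotics for geometric offspring laws, and logarithmic asymptotics for more
general laws were found in \cite{BBe,BK}. Exact asymptotics for general laws are
due to Buraczewski and Dyszewski \cite{BD} and to Shklyaev \cite{Sh21,Sh22}; see
also \cite{GMPV} for processes with immigration. These exact results hold under
moment conditions on $Z_1$ which exclude the second mechanism.

Bansaye and B\"oinghoff \cite{BB} let the two mechanisms compete. For tails of
polynomial order, bounded uniformly over the environments, they computed the limit
of $n^{-1}\log\P(Z_n\geq e^{\theta n})$. They also predicted, without proof, the
trajectory of the conditioned process. To our knowledge, exact asymptotics in the
presence of a large family are available only in a constant environment, notably in
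the work of Denisov, Korshunov and Wachtel \cite{DKW}. We refer to \cite{Ke} for a
related question on stationary processes with immigration.

In this paper we obtain the exact asymptotics and the conditioned process. We use
no generating functions and no uniform bound on the offspring laws. The proof
compares the BPRE with its associated random walk one generation at a time, in the
spirit of Goldie's implicit renewal argument \cite{Go}. The main new ingredient is
a bound on the total error of this comparison (Proposition \ref{key}), valid for
all test functions of moderate growth.

\medskip
Let $(f_n:n\geq1)$ be i.i.d.\ random probability generating functions, which form
the environment. Given the environment, the individuals of generation $k$ reproduce
independently according to $f_{k+1}$. We write $L_{k,i}$ for the number of children
of the $i$-th of them, so that $Z_{k+1}=\sum_{i\leq Z_k}L_{k,i}$. Unless otherwise
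stated $Z_0=1$, and $\P_z$ refers to $Z_0=z$. The \textbf{associated random walk}
is
$$S_n=\log m_1+\dots+\log m_n,\qquad m_k=f_k'(1).$$
Let $(f,Y)$ be a copy of $(f_1,Z_1)$, independent of everything else, and put
$m=f'(1)$ and $X=\log m$. In the whole paper we assume that
$$0<m<\infty\ \text{ a.s.}\qquad\text{and}\qquad
\E[Y^r]<\infty\ \text{ for some } r\in(1,2].$$
We set
$$\varphi(\lambda)=\E[m^\lambda],\quad \kappa=\log\varphi,\quad
\mu=\varphi(1)=\E[Y],\quad
\lambda_\infty=\sup\{\lambda:\varphi(\lambda)<\infty\}\geq r.$$
Thus $\E[Z_k]=\mu^k$. The strongly subcritical case is the case $\kappa'(1)<0$.

\section{Main results and interpretation}

We consider thresholds $x_n$ such that
\begin{equation}\label{range}
\frac1n\log x_n\longrightarrow\theta,\qquad \max\{0,\kappa'(1)\}<\theta<\infty .
\end{equation}
Smaller upper deviations correspond to an exponential tilt of order at most one.
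There large families play no role, and we refer to \cite{BD}. In the range
(\ref{range}) the relevant tilt is
$$a=\sup\{\lambda\in[1,\lambda_\infty):\ \kappa'(\lambda)\leq\theta\ \text{ or }\
\varphi(\lambda)\leq\mu\}\in(1,\infty].$$
By convexity, the function
$J(\lambda)=\lambda\theta-\max\{\kappa(\lambda),\kappa(1)\}$ is strictly increasing
on $[1,a)$. We work under either of two assumptions. The first one concerns only
the random walk.

\begin{annA}
The law of $X$ is non-lattice, $\E[m^{-\eps}]<\infty$ for some $\eps>0$, and
$a<\lambda_\infty$.
\end{annA}

\begin{annB}
For some $\beta\in(1,a)$, we have $\log\P(Y>y)/\log y\to-\beta$ as $y\to\infty$.
\end{annB}

Under $\mathcal H_1$, either $\varphi(a)>\mu$ and $\kappa'(a)=\theta$, or
$\varphi(a)=\mu$ and $\kappa'(a)\geq\theta$. The second case is strongly
subcritical. Assumption $\mathcal H_2$ describes the phases with a jump in
\cite{BB}, without the uniform tail bound imposed there. It allows $X$ to be
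lattice or constant.

The asymptotics are expressed through
$$R_n(x)=\sum_{k=0}^{n-1}\mu^k\,\P\big(e^{S_{n-1-k}}>x\big),\qquad
U_n(x)=\sum_{k=0}^{n-1}\mu^k\,\P\big(Ye^{S_{n-1-k}}>x\big)=\E[R_n(x/Y)].$$
We speak of the \emph{heavy case} if $\mathcal H_2$ holds, or if $\mathcal H_1$
holds and $\E[Y^a]=\infty$. In the heavy case we put $G_n=U_n$. In the remaining
case, where $\mathcal H_1$ holds and $\E[Y^a]<\infty$, we put
\begin{equation}\label{defC}
G_n=U_n+\big(C_a-\E[Y^a]\big)R_n,\qquad
C_a=\lim_{n\to\infty}\frac{\E[Z_n^a]}{\sum_{k=0}^{n-1}\mu^k\varphi(a)^{n-1-k}} .
\end{equation}

\begin{theo}\label{main}
Assume (\ref{range}), and $\mathcal H_1$ or $\mathcal H_2$. Outside the heavy case,
the limit $C_a$ exists in $(0,\infty)$. In all cases $G_n(x_n)/U_n(x_n)$ is
eventually bounded away from $0$ and $\infty$, and for every $\eps\in(0,1)$,
$$\limsup_{n\to\infty}\frac{\P(Z_n>(1+\eps)x_n)}{G_n(x_n)}\ \leq\ 1\ \leq\
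\liminf_{n\to\infty}\frac{\P(Z_n>(1-\eps)x_n)}{G_n(x_n)} .$$
\end{theo}

The key bound is proved in Section \ref{skey}. The theorem is derived from it in
Section \ref{sheavy} for the heavy case, and in Section \ref{slight} for the
remaining one. Technical estimates are gathered in the Appendix.

\medskip
\textbf{Remark:} For a supercritical Galton--Watson process, $U_n$ is the sum found
in \cite{DKW} for intermediate regularly varying tails. In a constant environment
some regularity is indispensable. For instance, if the offspring law is bounded,
then $U_n(x_n)$ eventually vanishes while $\P(Z_n>x_n)$ need not. Under
$\mathcal H_1$ the environment supplies this regularity, and the tail of $Y$ may
oscillate or have gaps of any length. \qed

\medskip
The factors $1\pm\eps$ are present because $U_n$ may inherit large jumps from the
law of $Y$. They can be removed when
\begin{equation}\label{ins}
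\lim_{\eps\to0}\ \limsup_{n\to\infty}\
\frac{U_n((1-\eps)x_n)}{U_n((1+\eps)x_n)}=1 .
\end{equation}

\begin{cor}\label{cequiv}
Under the assumptions of Theorem \ref{main}, condition (\ref{ins}) implies
$$\P(Z_n>x_n)\sim G_n(x_n).$$
It holds in each of the following situations.
\begin{enumerate}
\item[(i)] $\E[Y^\lambda]<\infty$ for some $\lambda>a$. Then
$\P(Z_n>x_n)\sim C_aR_n(x_n)$.
\item[(ii)] The tail of $Y$ is regularly varying.
\item[(iii)] $\mathcal H_2$ holds, $X$ is non-lattice and $\varphi(\beta)>\mu$.
\end{enumerate}
\end{cor}

Situation (i) is the light-tailed one studied in \cite{Ko06,Ko10,BD,Sh21,Sh22}. In
(iii), the inequality $\varphi(\beta)>\mu$ is automatic unless the process is
strongly subcritical.

\paragraph{Path interpretation of the formula.}
Consider an individual $(k,i)$ with $k<n$, and write $L=L_{k,i}$. Its
\emph{projected size} and its \emph{discrepancy} are
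$$I=Le^{S_n-S_{k+1}},\qquad
d=1\wedge\Big(\frac{m_{k+1}Z_k}{L}
+\max_{k<l\leq n}\Big|\frac{Z_l}{Le^{S_l-S_{k+1}}}-1\Big|\Big),$$
with $d=1$ if $L=0$. We call the individual \emph{dominant} if $d\leq1/4$. Its
family then outweighs its generation, and afterwards the population follows the
random walk.

There is at most one dominant individual. Indeed $Z_{l+1}/(m_{l+1}Z_l)$ is at least
$4$ for $l=k$ and at most $5/3$ for $k<l<n$, which determines $k$. Then
$L>Z_{k+1}/2$ determines $i$. We denote by $T$ the generation of the dominant
individual.

Define a measure on realizations $\omega$ with one marked individual by
$$\nu_n(\mathcal B)=\E\Big[\sum_{k<n}\sum_{i\leq Z_k}
\ind_{\{(\omega,k,i)\in\mathcal B\}}\Big].$$
It has a simple structure. The mark lies in generation $k$ with weight $\mu^k$.
Given $k$, three parts are independent: the history up to time $k$, whose law is
biased by $Z_k/\mu^k$; the pair $(f_{k+1},L)$, distributed as $(f,Y)$; and the
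later environments, which keep their original law. All other reproductions are
ordinary. In particular $\nu_n(I>x)=U_n(x)$.

\begin{theo}\label{path}
Assume (\ref{range}) and the heavy case. Conditionally on $Z_n>x_n$, a dominant
individual exists with probability tending to one, and its discrepancy tends to $0$
in probability. If moreover (\ref{ins}) holds, then the total variation distance
between $\nu_n(\,\cdot\mid I>x_n)$ and the conditional law of the process, marked
at its dominant individual, tends to $0$.
\end{theo}

On the logarithmic scale we obtain the trajectories with a jump that were predicted
in \cite[Section 2]{BB}. We put $\theta^\dagger=\kappa'(\beta)$.

\begin{cor}\label{ctraj}
Assume (\ref{range}), $\mathcal H_2$ and $\varphi(\beta)\neq\mu$. Conditionally on
$Z_n>x_n$, the following convergences hold in probability. The ratio $T/n$ tends to
$0$ if $\varphi(\beta)>\mu$, and to $1$ if $\varphi(\beta)<\mu$. Moreover
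$$\max_{l\leq T}\frac{\log Z_l}{n}\to0,\qquad
\max_{T<l\leq n}\Big|\frac{\log Z_l}{n}-\theta+\Big(1-\frac ln\Big)\theta^\dagger\Big|\to0 .$$
\end{cor}

\paragraph{Phase transitions.}
For regularly varying tails, the phases with a jump and their boundaries can be
described explicitly. We write $\Phi$ for the standard normal distribution
function. A geometric law of ratio $s$ gives mass $(1-s)s^k$ to $k\geq0$.

\begin{cor}\label{crv}
Assume (\ref{range}) and the heavy case. Suppose that $X$ is not constant and that
$\P(Y>y)=y^{-\beta}\ell(y)$ with $\ell$ slowly varying. The limit laws below are
conditional on $Z_n>x_n$.
\begin{enumerate}
\item[(i)] If $\varphi(\beta)<\mu$, then $n-1-T$ converges to the geometric law of
ratio $\varphi(\beta)/\mu$, and
$$\P(Z_n>x_n)\sim\frac{\mu^n\,\P(Y>x_n)}{\mu-\varphi(\beta)} .$$
\item[(ii)] If $\varphi(\beta)>\mu$, then $T$ converges to the geometric law of
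ratio $\mu/\varphi(\beta)$, and
$$\P(Z_n>x_n)\sim\frac{\P(Ye^{S_n}>x_n)}{\varphi(\beta)-\mu} .$$
If in addition $\ell(y)\to\ell_0\in(0,\infty)$ and
$(\log x_n-n\theta^\dagger)/\sqrt{n\kappa''(\beta)}\to z\in(-\infty,\infty]$, then
the numerator is equivalent to $\ell_0\,\Phi(z)\,\varphi(\beta)^nx_n^{-\beta}$.
\item[(iii)] If $\varphi(\beta)=\mu$ and $\ell(y)\to\ell_0\in(0,\infty)$, put
$\tau_0=\min\{1,\theta/\theta^\dagger\}$. Then $T/n$ converges to the uniform law
on $[1-\tau_0,1]$, and
$$\P(Z_n>x_n)\sim\ell_0\,\tau_0\,n\,\mu^{n-1}x_n^{-\beta}.$$
\end{enumerate}
\end{cor}

Thus, when $\varphi(\beta)\neq\mu$, the jump occurs within a bounded number of
generations from one end of the time interval. For Pareto tails, the transition at
$\theta^\dagger$ has a Gaussian profile in a window of width $\sqrt n$. Case (iii)
is the degenerate situation in which, as observed in \cite{BB}, the optimal
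strategy is not unique. All the optimal strategies then contribute, which produces
the extra factor $n$.

\medskip
{\bf Notations:} We write $x$ for $x_n$ when no confusion can arise. The letters
$C$ and $c$ denote positive constants which may change from line to line. They
never depend on $n$. We put $\sigma=\E[(Y/m)^r\mid f]$, and $\sigma_k$ is the same
function of $f_k$. Expressions containing the factor $v(Y)$ with $v(0)=0$ are
understood to vanish on $\{Y=0\}$.

\section{Proof of the key bound}\label{skey}

Fix $p\in(1,\lambda_\infty)$. A \emph{gauge} is a nondecreasing function
$v:[0,\infty)\to[0,\infty)$ such that $v(0)=0$ and $v(y)/y^p$ is nonincreasing. If
$m$ has no finite negative moment, we also require $v(y)/y$ to be nondecreasing. We
say that $v$ \emph{controls} $u$ if $u(0)=0$ and
$$|u(y')-u(y)|\leq(1-y/y')\,v(y')\qquad(0\leq y<y').$$
Then $|u|\leq v$. Every gauge $v$ controls $v/p$. For any function $u$ we put
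$$u_j(y)=\E[u(ye^{S_j})],\qquad
\Delta u(z)=\E_z[u(Z_1)]-\E[u(mz)]-z\,\E[u(Y)].$$
If the gauge $v$ controls $u$, then $v_j$ is a gauge which controls $u_j$, and
$cv_j\leq v_{j+1}\leq Cv_j$. Summing the increments of
$k\mapsto\E[u_{n-k}(Z_k)]$ gives
\begin{equation}\label{tele}
\E[u(Z_n)]=u_n(1)+\sum_{k=0}^{n-1}\mu^k\,\E[u_{n-1-k}(Y)]
+\sum_{k=0}^{n-1}\E[\Delta u_{n-1-k}(Z_k)] .
\end{equation}
Lemma \ref{onestep} in the Appendix provides $\delta>0$ such that, for all integers
$z\geq1$,
\begin{equation}\label{one}
|\Delta u(z)|\leq Cz^{-\delta}v(z)+Cz\,\E\big[v(Y)\,(1\wedge mz/Y)\big].
\end{equation}

Applied to $y^\lambda$, this bounds the moments. Let $1<\lambda\leq p$ with
$\E[Y^\lambda]<\infty$, and let $\varphi'>\varphi(\lambda)$ with $\varphi'\neq\mu$.
Then (\ref{one}) gives $\E_z[Z_1^\lambda]\leq\varphi'z^\lambda+Cz$, and by
iteration
\begin{equation}\label{mom}
\E[Z_k^\lambda]\leq C\max\{\mu,\varphi'\}^k .
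\end{equation}

We now choose some constants. Let $\rho$ satisfy
\begin{equation}\label{rho}
\rho=\mu\ \text{ if }\kappa'(1)<0,\qquad
\rho>\mu e^{(p-1)\kappa'(1)}\ \text{ if }\kappa'(1)\geq0 .
\end{equation}
There exist $q\in(1,p\wedge2)$, $p'>p$ and
$\rho'\in(\varphi(q),\rho)\setminus\{\mu\}$ such that, with
$B=\max\{1,\rho'/\mu\}$,
\begin{equation}\label{const}
\E\big[Y^{2q-1}(1+m)^{p-1}\big]<\infty,\qquad \mu B^{(p'-1)/(q-1)}\leq\rho .
\end{equation}
The first condition holds for $q$ close to $1$ by H\"older's inequality, since
$\E[Y^{1+\eps(r-1)}\mid f]\leq m^{1-\eps}\E[Y^r\mid f]^\eps$. For the second, if
$\kappa'(1)<0$, take $\varphi(q)<\rho'<\mu$, so that $B=1$. Otherwise use that
$(\varphi(q)/\mu)^{1/(q-1)}\to e^{\kappa'(1)}$ as $q\downarrow1$, and take $\rho'$
close to $\varphi(q)$ and $p'$ close to $p$. By (\ref{mom}),
\begin{equation}\label{momq}
\E[Z_k^q]\leq C\mu^kB^k .
\end{equation}
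Finally, fix $t>0$ with $2pt\leq\delta$ and $t(p'-1)\leq q-1$, and put
$\Xi=Y^q(1+m)^{p-1}$. To a gauge $v$ we associate
$$V_n(y)=\sum_{k=0}^{n-1}\mu^kv_{n-1-k}(y),\qquad
\Gamma_n=\sum_{k=0}^{n-1}\rho^kv_{n-1-k}(1),\qquad
\Err_n=\Gamma_n^t\;\E\big[V_n(Y)^{1-t}\,\Xi^t\big].$$
Note that $V_n(y)\leq(1\vee y)^p\,\Gamma_n$.

\begin{prop}\label{key}
Let $v$ be a gauge of at most linear growth which controls $u$. For all
$n,M\geq1$,
\begin{align}
\sum_{k=0}^{n-1}\E\big[|\Delta u_{n-1-k}(Z_k)|;\,Z_k\geq M\big]
&\leq CM^{-c}\,\Err_n,\label{key1}\\
\Big|\E[u(Z_n)]-\sum_{k=0}^{n-1}\mu^k\,\E[u_{n-1-k}(Y)]\Big|&\leq C\,\Err_n,
\label{key2}
\end{align}
where $C$ and $c$ do not depend on $u$, $v$, $n$ or $M$.
\end{prop}

Let us comment on this bound. The quantity $\E[V_n(Y)]$ measures the contribution
of one large family, and $\Gamma_n$ that of the environment alone. The error is at
most a constant times a geometric mean of the two. It is therefore negligible as
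soon as the first one prevails.

\begin{proof}
We sum separately the two terms of (\ref{one}).

\emph{The first term.} We use the Lyapunov functions
$$w^{(j)}(y)=v_j(y)^{1-t}\,(b_j\,y^q)^t,\qquad
b_j=\sum_{i=0}^j(\rho')^i\,v_{j-i}(1).$$
They are gauges, and $w^{(j)}\leq Cw^{(j+1)}$. For $y\geq1$ we have
$v_j(y)\leq y^pv_j(1)\leq y^pb_j$, so that
\begin{equation}\label{wlow}
y^{-\delta/2}v_j(y)\leq w^{(j)}(y),\qquad v_j(1)\leq w^{(j)}(y)\qquad(y\geq1).
\end{equation}
As $b_{j+1}\geq\rho'b_j$, H\"older's inequality gives the contraction
\begin{equation}\label{contr}
\E[w^{(j)}(my)]\leq\gamma\,w^{(j+1)}(y),\qquad\gamma=(\varphi(q)/\rho')^t<1 .
\end{equation}
As $\mu\leq\rho$ and $\rho'<\rho$, we have
$\sum_{k<n}\mu^kb_{n-1-k}\leq\Gamma_n/(1-\rho'/\rho)$. H\"older's inequality for
the sum over $k$ then yields
\begin{equation}\label{wsum}
\sum_{k=0}^{n-1}\mu^k\,\E[w^{(n-1-k)}(Y)]\leq C\,\Err_n .
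\end{equation}
Now apply (\ref{one}) to $w^{(j)}/p$ and use (\ref{contr}):
$$\E_z[w^{(j)}(Z_1)]\leq\gamma\,w^{(j+1)}(z)+Cz^{-\delta}w^{(j)}(z)
+Cz\,\E[w^{(j)}(Y)].$$
If $z$ exceeds some constant $z_0$, the middle term is at most
$\frac{1-\gamma}2w^{(j+1)}(z)$. If $1\leq z\leq z_0$, it is at most
$Cw^{(j)}(1)\leq C\,\E[w^{(j)}(Y)]$. Hence $e_k=\E[w^{(n-1-k)}(Z_k)]$ satisfies
$$e_{k+1}\leq\tfrac{1+\gamma}2\,e_k+C\mu^k\,\E[w^{(n-2-k)}(Y)]
\qquad(0\leq k\leq n-2),$$
and $e_0\leq C\,\E[w^{(n-1)}(Y)]$. By (\ref{wsum}) we get
$\sum_{k<n}e_k\leq C\Err_n$. By (\ref{wlow}),
$$\sum_{k=0}^{n-1}\E\big[Z_k^{-\delta}v_{n-1-k}(Z_k);\,Z_k\geq M\big]
\leq CM^{-\delta/2}\,\Err_n .$$

\emph{The second term.} Put $s=t(p-1)$ and $s'=t(p'-1)\leq q-1\leq1$. Jensen's
inequality under the size-biased law, (\ref{momq}) and (\ref{const}) give
$$\E[Z_k^{1+s'}]\leq C\mu^kB^{ks'/(q-1)}\leq C\mu^{k(1-t)}\rho^{kt}.$$
Since $1\wedge y\leq y^s$, it follows that
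$$\E\big[Z_k\,(1\wedge mZ_k/Y);\,Z_k\geq M\ \big|\ f,Y\big]
\leq CM^{s-s'}\,(m/Y)^s\,\mu^{k(1-t)}\rho^{kt}.$$
On $\{Y\geq1\}$ we have
$$v_j(Y)(m/Y)^s\leq v_j(Y)^{1-t}\big(v_j(1)\,Ym^{p-1}\big)^t
\leq v_j(Y)^{1-t}\big(v_j(1)\,\Xi\big)^t .$$
H\"older's inequality for the sum over $k$ now gives
\begin{equation}\label{second}
\sum_{k=0}^{n-1}\E\big[Z_k\,v_{n-1-k}(Y)\,(1\wedge mZ_k/Y);\,Z_k\geq M\big]
\leq CM^{s-s'}\,\Err_n .
\end{equation}
This proves (\ref{key1}). Finally $\Delta u_j(0)=0$ and
$|u_n(1)|\leq Cv_{n-1}(1)\leq C\Err_n$, so that (\ref{key2}) follows from
(\ref{tele}) and from (\ref{key1}) with $M=1$.
\end{proof}

\section{Proof of Theorem \ref{main} in the heavy case}\label{sheavy}

We first fix $p$, $\rho$ and the gauge. If both assumptions hold, we use the choice
made for $\mathcal H_2$.

Under $\mathcal H_1$, we take $v(y)=\min\{(y/x)^p,1\}$ with
$p\in(a,\lambda_\infty)$ close to $a$. If $\kappa'(1)\geq0$, strict convexity gives
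$\mu e^{(a-1)\kappa'(1)}<\varphi(a)$, so we can and do take $\rho<\varphi(a)$ in
(\ref{rho}).

Under $\mathcal H_2$, we take $v(y)=\min\{(y/x)^p,y/x\}$ with $p\in(\beta,a)$. If
$\kappa'(1)\geq0$, then $\mu e^{(p-1)\kappa'(1)}\leq\varphi(p)$, and we take $\rho$
slightly larger than $\varphi(p)$.

In both cases $v(y)\geq\ind_{\{y>x\}}$, so that $R_n(x/y)\leq V_n(y)$.

\begin{lemma}\label{error}
With the choice made for $\mathcal H_1$,
$$\Gamma_n\leq CR_n(x)\leq CU_n(x),\qquad \Err_n\leq CR_n(x)^t\,U_n(x)^{1-t}.$$
With the choice made for $\mathcal H_2$, for large $n$,
$$U_n(x)=e^{-nJ(\beta)+o(n)},\qquad\Gamma_n+\Err_n\leq e^{-cn}U_n(x).$$
In the heavy case, $\Gamma_n+\Err_n=o(U_n(x))$.
\end{lemma}

\begin{proof}
Assume $\mathcal H_1$. We use Lemma \ref{walk} of the Appendix. It gives
$\Gamma_n\leq CR_n(x)$, and clearly $U_n\geq\P(Y\geq1)R_n$. It also gives
$$\E[V_n(Y);\,Y\leq e^{\eta n}]\leq CU_n(x),\qquad\E[V_n(Y)]\leq e^{o(n)}U_n(x).$$
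By (\ref{const}), $\E[\Xi;\,Y>e^{\eta n}]\leq Ce^{-(q-1)\eta n}$. We bound $\Err_n$
by applying H\"older's inequality separately on $\{Y\leq e^{\eta n}\}$ and on its
complement. This gives the first claim. Moreover $R_n(x/y)/R_n(x)\to y^a$ by Lemma
\ref{walk}, so Fatou's lemma yields
\begin{equation}\label{fatou}
\liminf_{n\to\infty}U_n(x)/R_n(x)\geq\E[Y^a].
\end{equation}
Hence $\Gamma_n+\Err_n=o(U_n(x))$ if $\E[Y^a]=\infty$.

Assume $\mathcal H_2$. For $1\leq\lambda<\beta$ we have $v(y)\leq(y/x)^\lambda$ and
$\E[Y^\lambda]<\infty$. Letting $\lambda\uparrow\beta$ gives
$$U_n(x)\leq\E[V_n(Y)]\leq e^{-nJ(\beta)+o(n)}.$$
If $\varphi(\beta)\leq\mu$, the term $k=n-1$ of $U_n(x)$ gives the matching lower
bound. If $\varphi(\beta)>\mu$, then $\theta^\dagger<\theta$ and we use the term
$k=0$. It is at least
$$\P\big(S_{n-1}>n(\theta^\dagger-\eps)\big)\,
\P\big(Y>xe^{-n(\theta^\dagger-\eps)}\big)
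\geq e^{n(\kappa(\beta)-\beta\theta^\dagger)-n\beta(\theta-\theta^\dagger+\eps)+o(n)}$$
by Cram\'er's theorem, and we let $\eps\to0$. Finally
$\Gamma_n\leq nx^{-p}\max\{\rho,\varphi(p)\}^{n-1}$. As $J(p)>J(\beta)$, our choice
of $\rho$ makes this at most $e^{-nJ(\beta)-cn}$. We conclude with
$\Err_n\leq C\,\Gamma_n^t\,\E[V_n(Y)]^{1-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the heavy case]
Let $1/2\leq s_0<s_1\leq2$. Let $h$ be equal to $0$ on $[0,s_0]$, equal to $1$ on
$[s_1,\infty)$, and linear in between. The function
\begin{equation}\label{test}
u(y)=h(y/x)=\int\ind_{\{y>sx\}}\,dh(s)
\end{equation}
is controlled by $C_hv$, where $C_h$ does not depend on $x$. By (\ref{key2}) and
Lemma \ref{error},
$$\E[u(Z_n)]=\int U_n(sx)\,dh(s)+o(U_n(x)).$$
We may assume $\eps\leq1/2$. For $(s_0,s_1)=(1,1+\eps)$, the left-hand side is at
least $\P(Z_n>(1+\eps)x)$ and the integral is at most $U_n(x)$. For
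$(s_0,s_1)=(1-\eps,1)$, the left-hand side is at most $\P(Z_n>(1-\eps)x)$ and the
integral is at least $U_n(x)$.
\end{proof}

\section{Adaptation of the proof when $\E[Y^a]<\infty$}\label{slight}

Assume $\mathcal H_1$ and $\E[Y^a]<\infty$. We now only know that
$\Err_n=O(U_n(x))$, so the remaining terms of (\ref{tele}) have to be computed. We
do so by comparing $u$ with the power $y^a$. Put
$$D(z)=\E_z[Z_1^a]-\varphi(a)z^a-z\,\E[Y^a],\qquad
\pi_k(z)=\mu^{-k}\,\P(Z_k=z)\qquad(z\geq1),$$
and $\omega_k=(1-\mu/\varphi(a))(\mu/\varphi(a))^k$. Define
$$\pi(z)=\sum_{k\geq0}\omega_k\pi_k(z)\ \text{ if }\varphi(a)>\mu,\qquad
\pi(z)=\lim_{k\to\infty}\pi_k(z)\ \text{ if }\varphi(a)=\mu .$$
The last limit exists by \cite[Theorem 1.1]{GKV}: if $\E[m\log m]<0$ and
$\E[Y\log^+Y]<\infty$, then $\mu^{-k}\P(Z_k>0)$ converges, and so does the law of
$Z_k$ given $Z_k>0$. Since $\pi_k(z)\leq1$, in both cases
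\begin{equation}\label{toep}
\sum_{k<n}\omega_{n,k}\,\pi_k(z)\longrightarrow\pi(z)
\end{equation}
for any probability weights $(\omega_{n,k})_{k<n}$ such that
$\omega_{n,k}\to\omega_k$ for every $k$.

\begin{lemma}\label{lconst}
The limit $C_a$ exists in $(0,\infty)$, and
$$c_a:=C_a-\E[Y^a]=\varphi(a)-\mu+\sum_{z\geq1}\pi(z)D(z),$$
where the series converges absolutely.
\end{lemma}

\begin{proof}
Let $r_n$ be the denominator in (\ref{defC}), and let
$\tilde\omega_{n,k}=\mu^k\varphi(a)^{n-1-k}/r_n$. Then
$\tilde\omega_{n,k}\to\omega_k$ and $\varphi(a)^n/r_n\to\varphi(a)-\mu$. For the
function $y^a$, identity (\ref{tele}) reads
$$\frac{\E[Z_n^a]}{r_n}=\frac{\varphi(a)^n}{r_n}+\E[Y^a]
+\sum_{z\geq1}D(z)\sum_{k<n}\tilde\omega_{n,k}\pi_k(z).$$
By (\ref{one}), $|D(z)|\leq C(z^{a-\delta}+z)$. Choose
$\lambda\in(\max\{1,a-\delta\},a)$. Strict convexity gives
$\varphi(\lambda)<\varphi(a)$. So (\ref{mom}), with $\varphi'<\varphi(a)$, shows
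that $\sum_zz^\lambda\sum_k\tilde\omega_{n,k}\pi_k(z)$ is bounded in $n$. We may
therefore pass to the limit using (\ref{toep}). This gives the formula for $c_a$,
and in the same way $\sum_zz\pi(z)=1$. Consequently
$$C_a=\varphi(a)-\mu+\sum_{z\geq1}\pi(z)\big(\E_z[Z_1^a]-\varphi(a)z^a\big).$$
The terms of the series are nonnegative by Jensen's inequality, so $C_a>0$ if
$\varphi(a)>\mu$. If $\varphi(a)=\mu$, then $\kappa'(1)<0$ and $\P(m<1)>0$. On
$\{m<1\}$ the offspring law is not a Dirac mass. Jensen's inequality is then strict
for every $z$, and again $C_a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\E{[Y^a]}<\infty$]
Write $R=R_n(x)$ and $U=U_n(x)$. We have $G_n(x)/U=1+c_aR/U$, which is bounded
above. By (\ref{fatou}), its lower limit is at least $\min\{1,C_a/\E[Y^a]\}>0$.

Let $u$ be as in (\ref{test}), and put $H=\int s^{-a}\,dh(s)$. Let $\omega_{n,k}$
be the weights of Lemma \ref{walk}. That lemma, (\ref{toep}) and dominated
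convergence give, for all $y\geq0$ and $z\geq1$,
\begin{equation}\label{point}
\frac1R\sum_{k<n}\P(Z_k=z)\,u_{n-1-k}(y)\longrightarrow H\pi(z)\,y^a,\qquad
\frac{u_{n-1}(y)}R\longrightarrow H\omega_0\,y^a .
\end{equation}
Both left-hand sides are at most $CV_n(y)/R\leq C(1\vee y)^p$. Taking $y=m$ and
integrating, we get $u_n(1)/R\to H(\varphi(a)-\mu)$. We claim that, for each fixed
$z\geq1$,
\begin{equation}\label{fixed}
\sum_{k<n}\P(Z_k=z)\,\Delta u_{n-1-k}(z)=H\pi(z)D(z)\,R+o(U).
\end{equation}
Under $\P_z$, let $L_1,\dots,L_z$ be the sizes of the first families and let $N$ be
their maximum. Then
$$\Delta u_j(z)=\E_z[\xi_j]-\E[u_j(mz)],\qquad\xi_j=u_j(Z_1)-\sum_iu_j(L_i).$$
By (\ref{point}) and dominated convergence, the term $\E[u_j(mz)]$ contributes
$-H\pi(z)\varphi(a)z^aR+o(R)$ to (\ref{fixed}). For fixed $K$, the term
$\E_z[\xi_j;N\leq K]$ involves finitely many values of $u_j$, and it contributes
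$$H\pi(z)\,\E_z\Big[Z_1^a-\sum_iL_i^a;\,N\leq K\Big]R+o(R).$$
As $K\to\infty$, the last expectation tends to $\E_z[Z_1^a]-z\E[Y^a]$.

It remains to treat $\{N>K\}$. Let $i^*$ be the first index with $L_{i^*}=N$. Since
$Z_1\leq zN$,
$$|\xi_j|\leq C\,v_j(N)\Big(1\wedge\frac{Z_1-N}{N}\Big)+C\sum_{i\neq i^*}v_j(L_i),$$
where $C$ now depends on $z$ and $h$. Condition on the environment and on one
$L_i$. The other families have total mean at most $mz$. Moreover, on
$\{N>K,\,i\neq i^*\}$ one of them has size at least $L_i\vee K$. Hence
$$\E_z[|\xi_j|;\,N>K]\leq C\,\E\Big[v_j(Y)\Big(1\wedge\frac m{Y\vee K}\Big)\Big].$$
We sum with the weights $\P(Z_k=z)\leq\mu^k$. We use
$V_n(Y)\leq V_n(Y)^{1-t}(Y^p\Gamma_n)^t$, together with
$1\wedge y\leq y^{t(p-1)}$ and $Y^p/(Y\vee K)^{p-1}\leq Y^qK^{1-q}$. The
contribution of $\{N>K\}$ is then at most $CK^{-(q-1)t}\Err_n\leq CK^{-(q-1)t}U$.
Letting $K\to\infty$ proves (\ref{fixed}).

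We sum (\ref{fixed}) over $z<M$. By (\ref{key1}), the values $z\geq M$ contribute
at most $CM^{-c}U$. Letting $M\to\infty$ in (\ref{tele}) and using Lemma
\ref{lconst}, we obtain
$$\E[u(Z_n)]=\int U_n(sx)\,dh(s)+c_aHR+o(U).$$
We conclude as in Section \ref{sheavy}, with $(s_0,s_1)=(1,1+\eps')$ and
$(1-\eps',1)$ for $\eps'\leq\eps$. Indeed $H\to1$ as $\eps'\to0$, and
$R\leq CG_n(x)$.
\end{proof}

\section{Proof of Theorem \ref{path}}

We keep the gauge of Section \ref{sheavy}, and write $\nu_n[\,\cdot\,]$ for the
integral with respect to $\nu_n$. The discrepancy obeys the same bound as the error
in Proposition \ref{key}.

\begin{lemma}\label{ldisc}
We have $\nu_n[v(I)\,d]\leq C\,\Err_n$.
\end{lemma}

\begin{proof}
Let the mark be in generation $k$, with $L\geq1$ children. Put $Z'=Z_{k+1}-L$ and
$W_l=Z_l/(Z_{k+1}e^{S_l-S_{k+1}})$ for $k<l\leq n$. Then
$$d\leq\Big(1\wedge\frac{m_{k+1}Z_k}L\Big)+\Big(1\wedge\frac{Z'}L\Big)
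+2\Big(1\wedge\max_l|W_l-1|\Big).$$
Given $Z_k$, $L$ and the environment, $Z'$ has mean at most $m_{k+1}Z_k$. So the
first two terms contribute at most $C\Err_n$, by (\ref{second}) with $M=1$.

Given the environment and the first $k+1$ generations, $(W_l)$ is a martingale. We
apply Doob's inequality, and then the inequality of von Bahr and Esseen \cite{vBE}
twice. The latter states that $\E|\sum\xi_i|^r\leq2\sum\E|\xi_i|^r$ for martingale
differences. Since $Z_{k+1}\geq L$, the conditional $r$-th moment of
$\max_l|W_l-1|$ is at most
$C\sum_{k<l<n}\sigma_{l+1}(Le^{S_l-S_{k+1}})^{1-r}$.

In view of (\ref{wsum}), it is enough to show the following. For $y\geq1$ and
$j\geq1$, with $y_l=ye^{S_l}$,
\begin{equation}\label{goal}
\E\Big[v(y_j)\Big(1\wedge\sum_{l<j}\sigma_{l+1}y_l^{1-r}\Big)^{1/r}\Big]
\leq Cw^{(j)}(y).
\end{equation}
Either all the $y_l$ with $l<j$ are at least $1$, or the sequence crosses below $1$
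at some step. So the second factor is at most
$$\sum_{l<j}\ind_{\{y_l\geq1\}}
\Big(\big(1\wedge\sigma_{l+1}y_l^{1-r}\big)^{1/2}+\ind_{\{y_{l+1}<1\}}\Big).$$
By (\ref{lln}) in the Appendix, (\ref{wlow}) and (\ref{contr}), the term of index
$l$ contributes at most
$$C\,\E\big[y_l^{-\delta}v_{j-l-1}(y_l)+v_{j-l-1}(1);\,y_l\geq1\big]
\leq C\,\E[w^{(j-l-1)}(y_l)]\leq C\gamma^lw^{(j)}(y).$$
Summing over $l$ gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Fix $\eps\leq1/4$, and let $A_\eps$ be the event that some individual has
$d\leq\eps$. Take $u$ as in (\ref{test}) with $(s_0,s_1)=(1/2,1)$. Since a dominant
individual is unique,
$$\E[u(Z_n);A_\eps]=\nu_n[u(Z_n);\,d\leq\eps].$$
On $\{d\leq\eps\}$ we have $|Z_n/I-1|\leq d$. As $Cv$ controls $u$, it follows that
$$|u(Z_n)\ind_{\{d\leq\eps\}}-u(I)|\leq C\eps^{-1}v(I)\,d .$$
Moreover $\nu_n[u(I)]$ is the sum appearing in (\ref{key2}). Hence Lemma
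\ref{ldisc} and (\ref{key2}) give
$$\P(Z_n>x,\,A_\eps^c)\leq\E[u(Z_n);A_\eps^c]\leq C\eps^{-1}\Err_n .$$
Replacing $x$ by $2x$ changes $v$, and hence $\Err_n$, by at most a factor $2^p$.
Lemma \ref{error} and Theorem \ref{main}, applied to the sequence $2x_n$, therefore
yield
\begin{equation}\label{twox}
\Err_n=o(U_n(2x)),\qquad\P(Z_n>x)\geq(1-o(1))\,U_n(2x).
\end{equation}
This proves the first claim.

The restriction of $\P$ to $\{Z_n>x\}\cap A_\eps$, marked at the dominant
individual, is the restriction of $\nu_n$ to $\{Z_n>x,\,d\leq\eps\}$. The symmetric
difference between this set and $\{I>x\}$ is contained in
$$\{x/(1+\eps)<I\leq x/(1-\eps)\}\ \cup\ \{I>x,\,d>\eps\}.$$
Its mass is at most $U_n(x/(1+\eps))-U_n(x/(1-\eps))+C\eps^{-1}\Err_n$. We divide by
$U_n(x)$, let $n\to\infty$, and then let $\eps\to0$. Under (\ref{ins}) the limit is
$0$, which proves the second claim.
\end{proof}

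\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{ctraj}]
Let $t^*=0$ if $\varphi(\beta)>\mu$, and $t^*=1$ otherwise. For a mark in
generation $k$, let $\mathcal B_\eps$ be the set defined by the four conditions
$$|k/n-t^*|\leq\eps,\quad I\leq xe^{\eps n},\quad
\max_{k<l\leq n}|S_n-S_l-(n-l)\theta^\dagger|\leq\eps n,\quad
\max_{l\leq k}Z_l\leq e^{\eps n}.$$
We show that, for some $c>0$ depending on $\eps$ and for large $n$,
\begin{equation}\label{loc}
\nu_n(I>x/2,\ \mathcal B_\eps^c)\leq e^{-nJ(\beta)-cn}.
\end{equation}
Let $\lambda\in(1,\beta)$. Let $\mathcal B$ depend only on $k$, on the history up
to time $k$, and on $f_{k+2},\dots,f_n$. By Markov's inequality,
$$\nu_n(I>s,\,\mathcal B)\leq s^{-\lambda}\,\E[Y^\lambda]
\sum_{k<n}\mu^k\varphi(\lambda)^{n-1-k}\,\P_{k,\lambda}(\mathcal B).$$
Under $\P_{k,\lambda}$ the history is size-biased and each later environment is
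biased by $m^\lambda$. Moreover
$$x^{-\lambda}\mu^k\varphi(\lambda)^{n-1-k}\leq
\exp\big(-nJ(\beta)-|k-t^*n|\,|\kappa(\beta)-\kappa(1)|+C(\beta-\lambda)n+o(n)\big).$$
It is thus enough to gain, when one of the four conditions fails, an exponential
factor which is uniform for $\lambda$ close to $\beta$.

For the first condition, the gain appears in the last display. For the second, take
$s=xe^{\eps n}$. For the third, use Chernoff's bound for the biased walk, whose
drift $\kappa'(\lambda)$ tends to $\theta^\dagger$. For the fourth, (\ref{momq})
gives $\P_{k,\lambda}(Z_l>e^{\eps n})\leq CB^le^{-(q-1)\eps n}$ for $l\leq k$. If
$\varphi(\beta)<\mu$, then $\kappa'(1)<0$ and $B=1$. If $\varphi(\beta)>\mu$, the
first condition lets us restrict to $k\leq\eps'n$ with $\eps'$ as small as we wish.
This proves (\ref{loc}).

On $\{Z_n>x\}$, a dominant individual satisfies $I>x/2$ and
$\log Z_l=\log I-(S_n-S_l)+O(1)$ for $T<l\leq n$. By (\ref{twox}) and Lemma
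\ref{error}, $\P(Z_n>x)\geq e^{-nJ(\beta)+o(n)}$. The corollary now follows from
Theorem \ref{path} and (\ref{loc}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cequiv}]
Under $\mathcal H_1$, Lemma \ref{walk} gives $R_n(sx)\sim s^{-a}R_n(x)$. The first
claim follows by applying Theorem \ref{main} to the sequences $x_n/(1\pm\eps)$ and
letting $\eps\to0$.

(i) Here $\mathcal H_1$ holds, and we may take $p\leq\lambda$. Then
$R_n(x/Y)\leq V_n(Y)\leq CY^pR_n(x)$. By dominated convergence,
$U_n(x)\sim\E[Y^a]R_n(x)$. The same holds for the thresholds $sx_n$, whence the
result.

(ii) Write $\bar F(y)=\P(Y>y)$. For any $K$,
$$U_n(x)=\E[R_n(x/Y);\,Y\leq K]
+\sum_{k<n}\mu^k\,\E\big[\bar F(K\vee xe^{-S_{n-1-k}})\big].$$
Replace $x$ by $(1\pm\eps)x$. If $K$ is large enough, depending on $\eps$, the
second term changes by a factor $1+O(\eps)$, by regular variation. Under
$\mathcal H_1$, the first term changes by a factor $1+O(\eps)+o(1)$. Under
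$\mathcal H_2$, it is at most $C\Gamma_n$, which is negligible.

(iii) Fix a small $\eps_0$. By (\ref{loc}), up to an exponentially negligible
error, the sums $U_n(sx)$ with $s\in[1/2,2]$ can be restricted to $k\leq\eps_0n$
and $|\log(x/Y)-n\theta^\dagger|\leq C\eps_0n$. In this range, the ratio estimate
(\ref{ratio}) of the Appendix applies uniformly to
$\P(S_{n-1-k}>\log(sx/Y)\mid Y)$. This gives (\ref{ins}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{crv}]
In the heavy case we have $\beta\leq a$ and $\beta<\lambda_\infty$. Put
$g_j=\P(Ye^{S_j}>x)=\E[\bar F(xe^{-S_j})]$ and $U=U_n(x)$. By Corollary
\ref{cequiv} and Theorem \ref{path}, $\P(Z_n>x)\sim U$, and the conditional law of
$T$ is close in total variation to $(\mu^kg_{n-1-k}/U)_{k<n}$.

By Breiman's lemma \cite{Br}, $\E[\bar F(y/m)]\sim\varphi(\beta)\bar F(y)$ as
$y\to\infty$. So for each $\eps>0$ there is $K$ such that
$$|g_{j+1}-\varphi(\beta)g_j|\leq\eps g_j+C\,\P(e^{S_j}>x/K)\qquad(j\geq0).$$
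Since $R_n(x/K)\leq K^p\Gamma_n=o(U)$, we get
\begin{equation}\label{rec}
\sum_{j<n}\mu^{n-1-j}\,|g_{j+1}-\varphi(\beta)g_j|=o(U).
\end{equation}
Dropping the absolute values gives $g_n-\mu^ng_0=(\varphi(\beta)-\mu)U+o(U)$.

If $\varphi(\beta)<\mu$, then $g_n=o(\mu^ng_0)$ by Markov's inequality with an
exponent close to $\beta$. If $\varphi(\beta)>\mu$, then $\mu^ng_0=o(U)$, because
$U\geq e^{-nJ(\beta)+o(n)}$ by Lemma \ref{error} or Lemma \ref{walk}. This gives
the equivalents in (i) and (ii). The geometric limits follow by iterating
(\ref{rec}), from $j=0$ in case (i) and from $j=n$ in case (ii).

Suppose now that $\ell(y)\to\ell_0$. The function $\ell(y)=y^\beta\bar F(y)$ is
bounded on $(0,\infty)$ and tends to $0$ at $0$. Moreover
$$g_j=x^{-\beta}\varphi(\beta)^j\,\widetilde\E[\ell(xe^{-S_j})],$$
where under $\widetilde\P$ the environments are biased by $m^\beta$. The walk then
has drift $\theta^\dagger$ and variance $\kappa''(\beta)$. The central limit
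theorem gives the last claim of (ii). By the law of large numbers, when $j/n\to s$,
the expectation tends to $\ell_0$ if $s\theta^\dagger<\theta$, and to $0$ if
$s\theta^\dagger>\theta$. Summing over $j$ gives (iii).
\end{proof}

\section{Appendix}

\subsection{Bounds for one generation}

\begin{lemma}\label{onestep}
There exist $C,\delta>0$, depending only on $p$ and on the law of $f$, such that
for every gauge $v$ and every real $z\geq1$,
\begin{equation}\label{lln}
\E\big[v(mz)\,(1\wedge\sigma z^{1-r})^{1/2}\big]\leq Cz^{-\delta}v(z).
\end{equation}
Moreover, (\ref{one}) holds whenever $v$ controls $u$ and $\E[v(Y)]<\infty$.
\end{lemma}

\begin{proof}
Let $s=0$ if $m$ has a finite negative moment, and $s=1$ otherwise. By the
definition of a gauge, $v(mz)\leq m^s(1+m)^{p-s}v(z)$. For $\eps\leq1/2$, the
left-hand side of (\ref{lln}) is thus at most
$$z^{-\eps(r-1)}\,v(z)\;\E\big[m^{s-r\eps}(1+m)^{p-s}\,\E[Y^r\mid f]^\eps\big].$$
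As $p<\lambda_\infty$, H\"older's inequality shows that the expectation is finite
for small $\eps$.

For (\ref{one}) we use an elementary fact. Let $\xi=\sum\xi_i$ be a sum of
independent variables with values in $[0,1]$, such that $\E[\xi]\leq1$. Then
$\E[e^\xi]\leq e^{e-1}$, and
$\E[\xi e^\xi]=\sum_i\E[\xi_ie^{\xi_i}]\,\E[e^{\xi-\xi_i}]\leq e^e\,\E[\xi]$. Hence
\begin{equation}\label{fact}
\E[(1+\xi)^{2p}]\leq C,\qquad\E[\xi(1+\xi)^p]\leq C\,\E[\xi].
\end{equation}
Given $f$, let $L_1,\dots,L_z$ be independent with generating function $f$. Let $Z$
be their sum, $N$ their maximum, and $i^*$ the first index where $N$ is attained.
Put $b=mz$. Then $\Delta u(z)=\E[\Delta_1+\Delta_2-\Delta_3]$, where
$$\Delta_1=u(Z)\ind_{\{N\leq b\}}-u(b),\quad
\Delta_2=(u(Z)-u(N))\ind_{\{N>b\}},\quad
\Delta_3=\sum_iu(L_i)-u(N)\ind_{\{N>b\}}.$$

First, with $\xi=\sum_i(L_i/b)\ind_{\{L_i\leq b\}}$,
$$|\Delta_1|\leq v(b)\Big(\ind_{\{N>b\}}+(1+\xi)^p\,\big(1\wedge|Z/b-1|\big)\Big).$$
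Markov's inequality gives $\P(N>b\mid f)\leq\sigma z^{1-r}$. The inequality of von
Bahr and Esseen gives $\E[|Z/b-1|^r\mid f]\leq4\sigma z^{1-r}$. By the
Cauchy--Schwarz inequality, (\ref{fact}) and $r\leq2$,
$$\E[|\Delta_1|\mid f]\leq Cv(mz)\,(1\wedge\sigma z^{1-r})^{1/2}.$$
Hence $\E|\Delta_1|\leq Cz^{-\delta}v(z)$, by (\ref{lln}).

Second, on $\{i^*=i,\,L_i=y\}$ with $y>b$, we have $Z=y(1+\xi)$, where now
$\xi=\sum_{l\neq i}(L_l/y)\ind_{\{L_l\leq y\}}$. On this event
$|\Delta_2|\leq v(y)\,\xi(1+\xi)^p$. Given $f$ and $L_i=y$, the variable $\xi$ has
mean at most $b/y<1$. Summing over $i$ and using (\ref{fact}) gives
$$\E|\Delta_2|\leq Cz\,\E[v(Y)\,b/Y;\,Y>b].$$

Third, the term $u(L_i)$ remains in $\Delta_3$ only if $L_i\leq b$, or if
$L_l\geq L_i$ for some $l\neq i$. Given $f$ and $L_i=y>b$, the latter event has
probability at most $b/y$. Hence $\E|\Delta_3|\leq z\,\E[v(Y)(1\wedge b/Y)]$, which
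completes the proof.
\end{proof}

\subsection{Estimates for the associated random walk}

Let $X$ be non-lattice and put
$\Lambda(\theta')=\sup_{\lambda\geq0}\{\lambda\theta'-\kappa(\lambda)\}$. We use
Petrov's theorem \cite{Pe}: as $j\to\infty$, uniformly for $\lambda$ in compact
subsets of $(0,\lambda_\infty)$, and with $s=j\kappa'(\lambda)$,
\begin{equation}\label{petrov}
\P(S_j>s)\sim\frac{e^{j\kappa(\lambda)-\lambda s}}
{\lambda\sqrt{2\pi j\kappa''(\lambda)}} .
\end{equation}
The exponent equals $-j\Lambda(s/j)$, whose partial derivatives in $j$ and $s$ are
$\kappa(\lambda)$ and $-\lambda$. So, uniformly in the same range and for bounded
$i$ and $h$,
\begin{equation}\label{ratio}
\P(S_{j-i}>s-h)\sim\varphi(\lambda)^{-i}e^{\lambda h}\,\P(S_j>s).
\end{equation}
Moreover, uniformly for $\lambda$ in compact subsets of $(0,p)$ and for large $j$,
\begin{equation}\label{comp}
\E\big[1\wedge e^{p(S_j-s)}\big]\leq C\,\P(S_j>s).
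\end{equation}
Indeed, bias the environments by $m^\lambda$. The left-hand side becomes
$e^{j\kappa(\lambda)-\lambda s}$ times the mean of
$e^{-\lambda(S_j-s)}\wedge e^{(p-\lambda)(S_j-s)}$. By the Berry--Esseen theorem,
the biased walk gives probability at most $C/\sqrt j$ to every unit interval. This
mean is therefore at most $C/\sqrt j$, and (\ref{petrov}) gives (\ref{comp}).

\begin{lemma}\label{walk}
Assume (\ref{range}) and $\mathcal H_1$, and take $p$, $\rho$ and
$v(y)=\min\{(y/x)^p,1\}$ as in Section \ref{sheavy}. Put $R=R_n(x)$ and
$\omega_{n,k}=\mu^k\,\P(e^{S_{n-1-k}}>x)/R$.
\begin{enumerate}
\item[(i)] We have $R\geq e^{-nJ(a)+o(n)}$ and $\Gamma_n\leq CR$.
\item[(ii)] For every $k$, $\omega_{n,k}\to(1-\mu/\varphi(a))(\mu/\varphi(a))^k$.
For every $y>0$,
$$\sum_{k<n}\Big|\mu^k\,\P(ye^{S_{n-1-k}}>x)/R-y^a\omega_{n,k}\Big|\longrightarrow0 .$$
\item[(iii)] For some $\eta>0$ and all large $n$, we have $V_n(y)\leq CR_n(x/y)$
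when $1\leq y\leq e^{\eta n}$. Moreover $V_n(y)\leq e^{o(n)}R_n(x/y)$, uniformly in
$y\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index the sums by $j=n-1-k$. Put $\tau=\theta/\kappa'(a)\in(0,1]$, and recall
that $\tau=1$ if $\varphi(a)>\mu$. By (\ref{petrov}), the term
$j=\min\{n-1,\lfloor\tau n\rfloor\}$ of $R$ equals $e^{-nJ(a)+o(n)}$.

For $j=\zeta n$ and $\lambda\in[0,p]$, the bound $v(y)\leq(y/x)^\lambda$ gives
$$\mu^{n-1-j}v_j(1)\leq
\exp\big(n[(1-\zeta)\kappa(1)+\zeta\kappa(\lambda)-\lambda\theta]+o(n)\big).$$
At $\lambda=a$ the bracket is at most $-J(a)$, and its derivative in $\lambda$ is
$(\zeta-\tau)\kappa'(a)$. Moving $\lambda$ slightly away from $a$, we find for each
$\eps>0$ some $c>0$ such that, for large $n$,
\begin{equation}\label{central}
\sum_{j<n:\ |j/n-\tau|>\eps}\mu^{n-1-j}v_j(1)\leq e^{-cn}R .
\end{equation}
For the other values of $j$, which we call central, $j^{-1}\log x$ is within
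$O(\eps)+o(1)$ of $\kappa'(a)$.

\emph{Proof of (ii).} We have $\P(ye^{S_j}>x)\leq(1\vee y)^pv_j(1)$. So the second
claim follows from (\ref{central}) and (\ref{ratio}), on letting $\eps\to0$. If
$\tau<1$, then $\varphi(a)=\mu$, and $\omega_{n,k}\to0$ by (\ref{central}). If
$\tau=1$, then (\ref{ratio}) gives
\begin{equation}\label{geo}
\omega_{n,k+1}/\omega_{n,k}=\mu/\varphi(a)+O(\eps)+o(1)\qquad(k\leq\eps n).
\end{equation}
These weights carry all the mass but $o(1)$, which gives their limit.

\emph{Proof of (i).} It remains to bound $\Gamma_n$. If $\rho=\mu$, use
(\ref{central}) and (\ref{comp}). Otherwise $\tau=1$ and $\rho<\varphi(a)$. The
terms of $\Gamma_n$ with $k>\eps n$ sum to at most
$x^{-a}\sum_{k>\eps n}\rho^k\varphi(a)^{n-1-k}=o(R)$. By (\ref{comp}), each of the
others is at most $C(\rho/\mu)^k\omega_{n,k}R$. By (\ref{geo}), these bounds
decrease geometrically in $k$ when $\eps$ is small.

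\emph{Proof of (iii).} Put $s=\log(x/y)$, so that
$v_j(y)=\E[1\wedge e^{p(S_j-s)}]$. Fix a small $\eps$, and then a small
$\eta\leq c/p$, with $c$ as in (\ref{central}). Let $1\leq y\leq e^{\eta n}$. The
estimate (\ref{comp}) applies to the central terms of $V_n(y)$. The other terms sum
to at most $y^pe^{-cn}R\leq R_n(x/y)$. This proves the first claim.

For the second, fix $\lambda_2\in(a,p)$ and put $\theta_2=\kappa'(\lambda_2)$. Then
$\theta_2>\theta$ and $\varphi(\lambda_2)\geq\mu$. By Cram\'er's theorem,
$-j^{-1}\log\P(S_j>j\theta')\to\Lambda(\theta')$ for $\theta'\leq\theta_2$. The
convergence is uniform in this range, because the functions are nonnegative and
monotone, and the limit is continuous and vanishes on $(-\infty,\E[X]]$. These
probabilities are positive for every $j\geq1$. Hence
$$\P(S_j>s)\geq e^{-j\Lambda(s/j)-o(n)}\qquad
\text{uniformly in }1\leq j\leq n\text{ and }s\leq j\theta_2 .$$
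Suppose first that $s<j\theta_2$. If $j\geq1$, the supremum defining $\Lambda(s/j)$
is attained in $[0,\lambda_2]$, so that
$$v_j(y)\leq e^{-j\Lambda(s/j)}\leq e^{o(n)}\P(S_j>s).$$
If $j=0$, then $v_0(y)=1=\P(S_0>s)$. Suppose now that $s\geq j\theta_2$, and put
$i=\lfloor s/\theta_2\rfloor+1$. For large $n$ we have $j<i\leq n-1$, since
$s\leq\log x$. Then
$$\mu^{-j}v_j(y)\leq\big(\varphi(\lambda_2)/\mu\big)^ie^{-\lambda_2s}
\leq C\mu^{-i}e^{-i\Lambda(\theta_2)}\leq e^{o(n)}\mu^{-i}\,\P(S_i>s).$$
In all cases, each of the $n$ terms of $V_n(y)$ is at most $e^{o(n)}$ times a term
of $R_n(x/y)$. This ends the proof.
\end{proof}

\end{document}
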